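\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\B}{\alg{B}}
\newcommand{\C}{\alg{C}}
\newcommand{\D}{\alg{D}}
\newcommand{\E}{\alg{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cg}{\mathsf{Cg}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\rsi}{\textup{\textsc{rsi}}}
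\newcommand{\rfsi}{\textup{\textsc{rfsi}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\pr}[1]{\langle #1\rangle}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Beth companions of modular quasivarieties]{Beth companions of relatively congruence modular quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

{\small
A \emph{Beth companion} of a quasivariety $\K$ is an expansion of $\K$ by implicit operations in which every monomorphism is regular. Call $\K$ \emph{hereditary} when the nontrivial subalgebras of its relatively finitely subdirectly irreducible members are again relatively finitely subdirectly irreducible. Carai, Kurtzhals, and Moraschini proved that a Beth companion of a hereditary relatively congruence distributive quasivariety is an arithmetical variety with the congruence extension property, provided that it is \emph{congruence preserving}.

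We remove this proviso, and we show by an example that it is not automatically satisfied. We then replace distributivity by modularity: every Beth companion of a hereditary relatively congruence modular quasivariety is again hereditary and relatively congruence modular, has a Maltsev term, and has the relative congruence extension property. In particular, every Beth companion of a hereditary congruence modular variety is a congruence permutable variety with the congruence extension property.

The one conclusion of the distributive theorem that could carry over and does not is closure under homomorphic images. We prove that the Beth companion is a variety exactly when it contains the homomorphic images of its Abelian members, and we exhibit a six-element algebra generating a quasivariety for which this fails. Finally, both the Maltsev term and the extension of congruences can be lost if either modularity or heredity is dropped. Table~\ref{table} collects these results.
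\par}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{5.4cm}|p{7cm}|p{1.9cm}|}\hline
\textbf{Hereditary class} & \textbf{Beth companion (if it exists)} & \textbf{Location}\\ \hline\hline
relatively congruence distributive quasivariety & arithmetical variety with the congruence extension property & Thm.~\ref{T:distributive}\\ \hline
relatively congruence modular quasivariety & has a Maltsev term and the relative congruence extension property & Thm.~\ref{T:modular}\\ \hline
congruence modular variety & congruence permutable variety with the congruence extension property & Cor.~\ref{C:varieties}\\ \hline
congruence distributive variety & need not be congruence preserving & Thm.~\ref{T:notCP}\\ \hline
relatively congruence modular quasivariety & need not be a variety & Thm.~\ref{T:notvariety}\\ \hline
arbitrary quasivariety & may lack both a Maltsev term and the relative congruence extension property & Thm.~\ref{T:notmodular}\\ \hline
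\end{tabular}
\vspace{2mm}
\caption{The structure of Beth companions.}\label{table}
\end{table}

\tableofcontents

\section{Quasivarieties and their expansions}

Our terminology is that of \cite{CKM}; for general background, see \cite{BS}. Let $\K$ be a quasivariety and $\A\in\K$. The congruences $\theta$ of $\A$ with $\A/\theta\in\K$ are called $\K$-\emph{congruences}. They form a lattice $\Con_\K(\A)$ with bounds $0$ and $1$, which is closed under intersections and under unions of nonempty chains. The symbol $\lor$ always denotes the join of such a lattice, and $\Cg_\K^\A(X)$ is the least $\K$-congruence containing $X$. We say that $\K$ is \emph{relatively congruence modular} (resp.\ \emph{distributive}) when all these lattices are modular (resp.\ distributive). It has the \emph{relative congruence extension property} when for all $\C\leq\A\in\K$ every member of $\Con_\K(\C)$ has the form $\theta\res_C=\theta\cap C^2$ with $\theta\in\Con_\K(\A)$.

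We write $\K_\rsi$ and $\K_\rfsi$ for the classes of relatively subdirectly irreducible and relatively finitely subdirectly irreducible members of $\K$. Thus, for $\theta\in\Con_\K(\A)$ we have $\A/\theta\in\K_\rfsi$ if and only if $\theta$ is meet irreducible in $\Con_\K(\A)$, where $1$ does not count as meet irreducible. It will be convenient to name the following hypothesis.

\begin{Definition}
A quasivariety $\K$ is \emph{hereditary} when every nontrivial subalgebra of a member of $\K_\rfsi$ belongs to $\K_\rfsi$.
\end{Definition}

A \emph{Maltsev term} for a class of algebras is a term $m$ such that the class satisfies $m(x,y,y)\approx x\approx m(y,y,x)$. In the presence of such a term, every reflexive subuniverse of $\A^2$ is a congruence of $\A$. A variety has a Maltsev term if and only if it is congruence permutable (see, e.g., \cite[Sec.~II.12]{BS}), and it is \emph{arithmetical} when it is congruence distributive as well.

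Given $\A\leq\B\in\K$, the \emph{dominion} $\dm_\K(\A,\B)$ is the set of all $b\in B$ such that $g(b)=h(b)$ whenever $g,h\colon\B\to\E$ are homomorphisms with $\E\in\K$ that agree on $A$. By subdirect decomposition, it is enough to consider $\E\in\K_\rsi$. The quasivariety $\K$ has the \emph{strong epimorphism surjectivity property} when $\dm_\K(\A,\B)=A$ for all $\A\leq\B\in\K$. It suffices to check this for finitely generated $\A$ and $\B$ (see \cite[Thm.~7.1]{CKM}).

Let $\mathcal F$ be a set of partial operations on $\K$, each of which is defined by a primitive positive (pp) formula and is \emph{extendable}, in the sense that each tuple of a member of $\K$ enters its domain in some extension in $\K$. Let $\K[\LL_{\mathcal F}]$ be the class obtained by adding these operations to those members of $\K$ on which all of them are total. The class $\M=\mathbb S(\K[\LL_{\mathcal F}])$ is called a \emph{pp expansion} of $\K$. It is a \emph{Beth companion} of $\K$ when it has the strong epimorphism surjectivity property (this is equivalent to the original definition by \cite[Thm.~11.6]{CKM}). In particular, taking $\mathcal F=\emptyset$, a quasivariety with this property is a Beth companion of itself.

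For $\A\in\M$, expressions such as $\Con_\K(\A)$, $\Cg^\A_\K$, and $\dm_\K$ refer to the reducts in the language of $\K$. Outside of Section~\ref{S:counter}, we need only the following facts on pp expansions (see \cite[Prop.~10.2, Thm.~10.3(ii), Prop.~12.10]{CKM}).

\begin{Proposition}\label{P:pp}
A pp expansion $\M=\mathbb S(\K[\LL_{\mathcal F}])$ of a quasivariety $\K$ is a quasivariety whose reducts belong to $\K$. Moreover, $\Con_\M(\A)\subseteq\Con_\K(\A)$ for every $\A\in\M$, and equality holds when $\A\in\K[\LL_{\mathcal F}]$.
\end{Proposition}

When equality holds for every $\A\in\M$, the expansion is said to be \emph{congruence preserving}.

\section{Structure theorems}

Our point of departure is the structure theorem of Carai, Kurtzhals, and Moraschini \cite[Thm.~12.7]{CKM}: a congruence preserving Beth companion of a hereditary relatively congruence distributive quasivariety is a hereditary arithmetical variety with the congruence extension property. It builds on their theorem on the weak epimorphism surjectivity property \cite[Thm.~6.1]{CKMwes} and has a precursor in the work of Bergman on filtral varieties \cite{Ber87}. Our first result dispenses with the assumption on the companion.

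\begin{Theorem}\label{T:distributive}
Every Beth companion of a hereditary relatively congruence distributive quasivariety is a hereditary arithmetical variety with the congruence extension property.
\end{Theorem}

In \cite{CKMadd} one finds a pp expansion that is not congruence preserving, as well as Beth companions that are not closed under the existential witnesses of their operations. The latter, however, are congruence preserving. We will see in Theorem~\ref{T:notCP} that a Beth companion need not be, even under the hypotheses of Theorem~\ref{T:distributive}.

The main result of this paper is that most of the theorem needs only modularity.

\begin{Theorem}\label{T:modular}
Let $\M$ be a Beth companion of a hereditary relatively congruence modular quasivariety. Then:
\begin{enumerate}[\normalfont(i)]
\item $\M$ has the relative congruence extension property;
\item $\M$ is hereditary and relatively congruence modular;
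\item $\M$ has a Maltsev term.
\end{enumerate}
\end{Theorem}

It remains to decide whether $\M$ is a variety. The answer involves the following standard notion.

\begin{Definition}
A member $\A$ of a quasivariety $\K$ is \emph{Abelian} (relative to $\K$) when the diagonal $\{\pr{a,a}:a\in A\}$ is a block of some $\K$-congruence of $\A^2$.
\end{Definition}

\begin{Theorem}\label{T:variety}
Let $\M$ be a Beth companion of a hereditary relatively congruence modular quasivariety $\K$. Then $\M$ is a variety if and only if it contains all homomorphic images of its Abelian members. This is the case under each of the following conditions on $\K$:
\begin{enumerate}[\normalfont(a)]
\item $\K$ contains all homomorphic images of its Abelian members;
\item every member of $\K_\rsi$ with a nontrivial Abelian subalgebra is Abelian.
\end{enumerate}
\end{Theorem}

Some condition is needed here: by Theorem~\ref{T:notvariety}, the companion in Theorem~\ref{T:modular} may be a proper quasivariety. Since (a) holds in every variety, we obtain the following.

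\begin{Corollary}\label{C:varieties}
Every Beth companion of a hereditary congruence modular variety is a hereditary congruence permutable variety with the congruence extension property. In particular, a hereditary congruence modular variety with the strong epimorphism surjectivity property is congruence permutable and has the congruence extension property.
\end{Corollary}

For comparison, the congruence extension property has been derived in modular varieties from residual smallness and amalgamation (see, e.g., \cite{BM88}); neither is assumed here. Di Liberti and Reggio \cite{DLR} study when the property of being a variety passes to a related categorical companion. Their companions are full subcategories of the given category, which ours need not be.

The following classes fall within the scope of Theorems~\ref{T:modular} and~\ref{T:variety}, but not within that of \cite[Thm.~12.7]{CKM}.

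\begin{exa}[\textsf{Cancellative commutative monoids}]
The relative congruences of a cancellative commutative monoid $\A$ are the relations $\{\pr{a,b}:ab^{-1}\in H\}$, where $H$ ranges over the subgroups of its group of fractions. Hence this quasivariety is relatively congruence modular, but not distributive. It is hereditary, because $\A$ is relatively finitely subdirectly irreducible exactly when its group of fractions is finitely subdirectly irreducible, a property inherited by nontrivial subgroups. The homomorphism $\pr{a,b}\mapsto ab^{-1}$ shows that $\A$ is Abelian, so (b) holds. The Beth companion is the variety of Abelian groups \cite[Thm.~11.9]{CKM}, whose Maltsev term is therefore an instance of a general phenomenon.
\qed
\end{exa}

\begin{exa}[\textsf{Torsion-free Abelian groups}]
Here the relative congruences of $\A$ correspond to the subspaces of $\mathbb Q\otimes\A$, and the relatively finitely subdirectly irreducible members are the groups of rank one. Again the quasivariety is hereditary, relatively congruence modular, and satisfies (b). Its Beth companion was shown to be a variety by a direct computation in \cite[Thm.~13.10]{CKM}.
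\qed
\end{exa}

The proofs occupy Sections~\ref{S:abelian}--\ref{S:dominions}. The idea of applying the strong epimorphism surjectivity property to reflexive relations is taken from \cite[Prop.~12.11]{CKM}. That argument relies on the absence of skew congruences in products, which fails under modularity. We show instead that, in a hereditary quasivariety, the relevant skew congruences come from Abelian quotients, and we treat Abelian algebras by a separate argument.

\section{Abelian algebras}\label{S:abelian}

Throughout this section and the next, $\K$ is a relatively congruence modular quasivariety and all algebras belong to $\K$. The goal of this section is the following.

\begin{Theorem}\label{T:abelianMaltsev}
If $\K$ is hereditary and has the strong epimorphism surjectivity property, then the class of its Abelian members has a Maltsev term.
\end{Theorem}

Propositions~\ref{P:modular}, \ref{P:abelian}, and~\ref{P:skew} below, as well as the congruences $\Delta_\zeta$ of the next section, belong to the stock of commutator theory (see \cite{FM,Gumm} and, for quasivarieties, \cite{KM}). We derive what we need directly from the modular law, so that no result of that theory has to be assumed.

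On a product $\A\times\B$ we denote the kernels of the projections $p_1$ and $p_2$ by $\eta_1=0\times1$ and $\eta_2=1\times0$. For a surjective homomorphism $p\colon\alg P\to\alg S$ and $\theta\in\Con_\K(\alg P)$, let $p_*(\theta)$ be the $\K$-congruence of $\alg S$ generated by the image of $\theta$. Thus, $p^{-1}(p_*(\theta))=\theta\lor\Ker(p)$.

\begin{Proposition}\label{P:modular}
The following hold:
\begin{enumerate}[\normalfont(i)]
\item for each $\theta\in\Con_\K(\A\times\B)$ there are $\phi_1\in\Con_\K(\A)$ and $\phi_2\in\Con_\K(\B)$ such that $\theta\cap\eta_2=\phi_1\times0$ and $\theta\cap\eta_1=0\times\phi_2$;
\item if $p\colon\alg P\to\alg S$ is a surjective homomorphism, $\theta\in\Con_\K(\alg P)$, $\eta\in\Con_\K(\alg S)$, and $\theta\cap p^{-1}(\eta)=0$, then $p_*(\theta)\cap\eta=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Let $\gamma=\theta\cap\eta_1$. Then $\gamma\lor\eta_2=1\times\phi_2$ for some $\phi_2\in\Con_\K(\B)$, and modularity gives $\gamma=(\gamma\lor\eta_2)\cap\eta_1=0\times\phi_2$. The other half is symmetric.

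(ii): As $\Ker(p)\subseteq p^{-1}(\eta)$, modularity gives $(\theta\lor\Ker(p))\cap p^{-1}(\eta)=\Ker(p)$.
\end{proof}

\begin{Proposition}\label{P:abelian}
Let $\A$ be Abelian, and let $\Delta\in\Con_\K(\A^2)$ have the diagonal as a block. Then:
\begin{enumerate}[\normalfont(i)]
\item $\Delta\cap\eta_1=\Delta\cap\eta_2=0$;
\item for all $\C\leq\A$ and $\phi\in\Con_\K(\C)$ there is $\theta\in\Con_\K(\A)$ with $\theta\res_C=\phi$;
\item $\A/\phi$ is Abelian for every $\phi\in\Con_\K(\A)$;
\item if $\K$ is relatively congruence distributive, then $\A$ is trivial.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Write $\Delta\cap\eta_1=0\times\phi$. If $\pr{a,b}\in\phi$, then $\pr{a,a}\mathrel\Delta\pr{a,b}$, whence $a=b$. The case of $\eta_2$ is symmetric.

(ii): In $\Con_\K(\A\times\C)$ let $\Phi=\Delta\res_{A\times C}\lor(0\times\phi)$. By (i) and modularity, $\Phi\cap\eta_1=0\times\phi$. Write $\Phi\cap\eta_2=\theta\times0$ with $\theta\in\Con_\K(\A)$. For $c,d\in C$ we have $\pr{c,c}\mathrel\Phi\pr{d,d}$ and, therefore,
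\begin{equation}\label{E:Phi}
\pr{c,d}\in\phi\iff\pr{c,d}\mathrel\Phi\pr{c,c}\iff\pr{c,d}\mathrel\Phi\pr{d,d}\iff\pr{c,d}\in\theta.
\end{equation}

(iii): Take $\C=\A$ above. Then $\theta=\phi$, so $\Phi\supseteq\phi\times\phi$. By \eqref{E:Phi}, the $\K$-congruence of $(\A/\phi)^2$ induced by $\Phi$ has the diagonal as a block.

(iv): Every element of $A^2$ is $\eta_2$-related to a diagonal one, so $\Delta\lor\eta_2=1$. By distributivity, $\eta_1=(\eta_1\cap\Delta)\lor(\eta_1\cap\eta_2)=0$.
\end{proof}

Subalgebras and products of Abelian algebras are clearly Abelian. Hence every $\A\in\K$ has a least $\K$-congruence with Abelian quotient, which we denote by $\ab(\A)$.

We next bound the size of the Abelian members of $\K_\rfsi$. The use of the Erd\H os--Rado Theorem for such a purpose goes back to Taylor \cite{Taylor}. We need the following case of it \cite{ER}: if $\nu$ is an infinite cardinal and the two-element subsets of a set of size $>2^\nu$ are colored with at most $\nu$ colors, then there is a monochromatic triangle.

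\begin{Proposition}\label{P:size}
Suppose that $\K$ is hereditary. There is an infinite cardinal $\mu$ such that every Abelian $\A\in\K_\rfsi$ has at most $\mu$ elements.
\end{Proposition}

\begin{proof}
Let $\alg T$ be the term algebra in four variables, let $\nu$ be an infinite cardinal bounding the number of its congruences, and let $\mu=2^\nu$. Suppose that $\A\in\K_\rfsi$ is Abelian, as witnessed by $\Delta$, and that $|A|>\mu$. Fix distinct $c,d\in A$ and a linear order on $A$. Color each pair $b<b'$ by the kernel of the homomorphism $\alg T\to\A$ that sends the variables to $c,d,b,b'$. Let $b_1<b_2<b_3$ be a monochromatic triangle, and let $\alg S\leq\A^3$ be generated by
\[
\pr{c,c,c},\qquad\pr{d,d,d},\qquad u=\pr{b_1,b_1,b_2},\qquad v=\pr{b_2,b_3,b_3}.
\]
The three coordinates of these generators satisfy the same equations. Hence the first projection embeds $\alg S$ into $\A$, and heredity yields $\alg S\in\K_\rfsi$.

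Consider the following $\K$-congruences of $\A^3$:
\[
\Sigma=(\Delta\times0)\lor(0\times\Delta)\quad\text{and}\quad\Theta=(\Delta\times1)\cap(1\times\Delta).
\]
Two applications of Proposition~\ref{P:abelian}(i) give $(0\times\Delta)\cap(\Delta\times1)=0$, and likewise $(\Delta\times0)\cap(1\times\Delta)=0$. By modularity, $\Sigma\cap(\Delta\times1)=\Delta\times0$. Therefore, $\Sigma\cap\Theta=0$. On the other hand, $\Theta$ relates $\pr{c,c,c}$ to $\pr{d,d,d}$, while $\Sigma$ relates both $u$ and $v$ to $\pr{b_2,b_2,b_2}$. So $\Sigma\res_S$ and $\Theta\res_S$ are nonzero and have meet $0$, which contradicts $\alg S\in\K_\rfsi$.
\end{proof}

A \emph{cube term} for a variety is a term $t(x_1,\dots,x_n)$ such that for each $j\leq n$ the variety satisfies an equation $t(z_1,\dots,z_n)\approx x$ with $z_1,\dots,z_n\in\{x,y\}$ and $z_j=y$. We rely on the following result \cite[Thm.~2.12]{BIMMVW}.

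\begin{Theorem}\label{T:edge}
A variety with a cube term has an \emph{edge term}, that is, a term $e$ of some arity $k\geq3$ such that the variety satisfies
\[
e(y,y,x,x,\dots,x)\approx x,\qquad e(y,x,y,x,\dots,x)\approx x,
\]
and, for $4\leq i\leq k$, the equation $e(x,\dots,x,y,x,\dots,x)\approx x$ with $y$ in position $i$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:abelianMaltsev}]
Let $\alg F$ be the quotient of the free algebra of $\K$ on $x,y$ by its congruence $\ab$. An equation in $x,y$ that holds of the generators of $\alg F$ is valid in all Abelian members of $\K$. Take a cardinal $\kappa>\mu$, where $\mu$ is given by Proposition~\ref{P:size}. For $I\subseteq\kappa$ let $\chi_I\in F^\kappa$ have value $y$ on $I$ and $x$ elsewhere. Let $\D\leq\alg F^\kappa$ be generated by $\{\chi_I:I\neq\emptyset\}$.

\begin{Claim}
We have $\chi_\emptyset\in\dm_\K(\D,\alg F^\kappa)$.
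\end{Claim}

\begin{proof}[Proof of the Claim]
Let $g,h\colon\alg F^\kappa\to\E$ agree on $D$, where $\E\in\K_\rsi$. Their images are Abelian by Proposition~\ref{P:abelian}(iii), and each is trivial or belongs to $\K_\rfsi$ by heredity. So both have size at most $\mu$. Identifying each ordinal with the set of its predecessors, we find $\xi<\xi'<\kappa$ such that $g(\chi_\xi)=g(\chi_{\xi'})$ and $h(\chi_\xi)=h(\chi_{\xi'})$.

Let $I=\xi'-\xi$ and view $\alg F^\kappa$ as $\alg F^{\kappa-I}\times\alg F^I$. The elements $\chi_\xi$ and $\chi_{\xi'}$ have the same first component, and their second components are those of $\chi_\emptyset$ and $\chi_I$. Proposition~\ref{P:modular}(i), applied to $\Ker(g)$ and $\Ker(h)$, gives $g(\chi_\emptyset)=g(\chi_I)$ and $h(\chi_\emptyset)=h(\chi_I)$. As $\chi_I\in D$, it follows that $g(\chi_\emptyset)=h(\chi_\emptyset)$.
\end{proof}

By the strong epimorphism surjectivity property, $\chi_\emptyset=t(\chi_{I_1},\dots,\chi_{I_n})$ for a term $t$ and nonempty sets $I_1,\dots,I_n$. Evaluating this equality at a point of each $I_j$ shows that $t$ is a cube term for the variety generated by the Abelian members of $\K$. Let $e$ be an edge term for this variety.

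Let $\A$ be Abelian, as witnessed by $\Delta$. For every term $s$, elements $c,d$, and tuples $\vec a,\vec b$ of $\A$, the pairs $\pr{s(c,\vec a),s(d,\vec a)}$ and $\pr{s(c,\vec b),s(d,\vec b)}$ are $\Delta$-related. So $s(c,\vec a)=s(d,\vec a)$ implies $s(c,\vec b)=s(d,\vec b)$. For $i\geq4$ we have $e(c,\dots,c,d,c,\dots,c)=c=e(c,\dots,c)$, with $d$ in position $i$. Hence $e^\A$ does not depend on its $i$-th argument. The first two equations of Theorem~\ref{T:edge} now say that $m(x,y,z)=e(y,x,z,\dots,z)$ is a Maltsev term for $\A$.
\end{proof}

\section{Homomorphisms from products}

In a hereditary relatively congruence distributive quasivariety, a homomorphism from $\A_1\times\A_2$ into a member of $\K_\rfsi$ factors through a projection. Under modularity there is just one other possibility.

\begin{Theorem}\label{T:dichotomy}
Suppose that $\K$ is hereditary, and let $g\colon\A_1\times\A_2\to\E$ be a homomorphism with $\E\in\K_\rfsi$ that does not factor through a projection. Then $\ab(\A_1)\times\ab(\A_2)\subseteq\Ker(g)$, and the image of $g$ is a nontrivial Abelian algebra.
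\end{Theorem}

For $\zeta\in\Con_\K(\A)$ let $\Delta_\zeta$ be the $\K$-congruence of $\A^2$ generated by the pairs $\pr{\pr{a,a},\pr{b,b}}$ with $\pr{a,b}\in\zeta$. Since every $\pr{a,c}$ is $\eta_1$-related to $\pr{a,a}$, we have
\begin{equation}\label{E:Delta}
\Delta_\zeta\subseteq\zeta\times\zeta\quad\text{and}\quad\Delta_\zeta\lor\eta_1=\zeta\times1.
\end{equation}

\begin{Definition}
We call $\zeta\in\Con_\K(\A)$ \emph{central} when $\Delta_\zeta\cap\eta_1=0$.
\end{Definition}

As $\Delta_\zeta$ is invariant under the exchange of coordinates, a central $\zeta$ also satisfies $\Delta_\zeta\cap\eta_2=0$. If $1$ is central, then $\A$ is Abelian: from $\pr{a,b}\mathrel{\Delta_1}\pr{c,c}$ we get $\pr{a,b}\mathrel{\Delta_1}\pr{a,a}$, whence $a=b$.

\begin{Proposition}\label{P:skew}
If $\theta\in\Con_\K(\A\times\B)$ and $\theta\cap\eta_1=\theta\cap\eta_2=0$, then $(p_1)_*(\theta)$ is a central congruence of $\A$.
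\end{Proposition}

\begin{proof}
Let $p\colon\A\times\A\times\B\to\A^2$ be the projection, and let $\Psi$ be the $\K$-congruence relating $\pr{a,c,b}$ to $\pr{a',c',b'}$ when
\[
\pr{a,b}\mathrel\theta\pr{a',b'}\quad\text{and}\quad\pr{c,b}\mathrel\theta\pr{c',b'}.
\]
If in addition $a=a'$, the assumption on $\theta$ gives first $b=b'$ and then $c=c'$. So $\Psi\cap p^{-1}(\eta_1)=0$, and $p_*(\Psi)\cap\eta_1=0$ by Proposition~\ref{P:modular}(ii). The set of all $\pr{a,a'}$ such that $p_*(\Psi)$ relates $\pr{a,a}$ to $\pr{a',a'}$ is a $\K$-congruence of $\A$ containing the image of $\theta$ under $p_1$. It therefore contains $\zeta=(p_1)_*(\theta)$. Hence $\Delta_\zeta\subseteq p_*(\Psi)$, and $\zeta$ is central.
\end{proof}

The key step is the next one. In the case of groups, its proof amounts to forming the central product of $\A$ with itself and locating a directly decomposable subgroup in it.

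\begin{Proposition}\label{P:center}
Suppose that $\K$ is hereditary. Every $\A\in\K_\rfsi$ with a nonzero central congruence is Abelian.
\end{Proposition}

\begin{proof}
The union of a nonempty chain of central congruences $\zeta_i$ is central, because the union of the $\Delta_{\zeta_i}$ is a $\K$-congruence. By Zorn's Lemma, there is a maximal central $\zeta\neq0$. We will prove that $\zeta=1$.

\begin{Claim}\label{Cl:irr}
We have $\A^2/\Delta_\zeta\in\K_\rfsi$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Consider $\Gamma\in\Con_\K(\A^2)$ with $\Delta_\zeta\subseteq\Gamma$ and $\Gamma\cap\eta_1=0$. We show that $\Gamma=\Delta_\zeta$. Write $\Gamma\cap\eta_2=\phi\times0$. If $\phi\neq0$, then $\phi\cap\zeta$ contains a pair $\pr{a,b}$ with $a\neq b$, because $\A\in\K_\rfsi$. But then $\pr{a,a}\mathrel\Gamma\pr{b,b}\mathrel\Gamma\pr{a,b}$, against $\Gamma\cap\eta_1=0$. So $\Gamma\cap\eta_2=0$. By Proposition~\ref{P:skew}, the congruence $(p_1)_*(\Gamma)\supseteq\zeta$ is central, and hence equal to $\zeta$. Thus $\Gamma\subseteq\zeta\times1=\Delta_\zeta\lor\eta_1$, and modularity gives $\Gamma=\Delta_\zeta\lor(\Gamma\cap\eta_1)=\Delta_\zeta$.

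Now let $\Gamma,\Gamma'$ properly contain $\Delta_\zeta$. By the above, $\Gamma\cap\eta_1=0\times\phi$ and $\Gamma'\cap\eta_1=0\times\phi'$ with $\phi,\phi'\neq0$. Since $\phi\cap\phi'\neq0$, we get $\Gamma\cap\Gamma'\cap\eta_1\neq0$, whence $\Gamma\cap\Gamma'\neq\Delta_\zeta$. Finally, $\Delta_\zeta\neq1$ because $\eta_1\neq0$.
\end{proof}

Let $\alg S\leq\A^2$ be the subalgebra with universe $\zeta$, and put
\[
\delta=\Delta_\zeta\res_S,\qquad\eta=\eta_1\res_S,\qquad\omega=(\zeta\times\zeta)\res_S.
\]
Then $\delta,\eta\subseteq\omega$ and $\delta\cap\eta=0$, while $\eta\neq0$ because $\zeta\neq0$. In particular, $\delta\neq\omega$. So $\alg S/\delta$ is nontrivial and embeds into $\A^2/\Delta_\zeta$. By Claim~\ref{Cl:irr} and heredity, $\delta$ is meet irreducible in $\Con_\K(\alg S)$.

\begin{Claim}
There is $\gamma\in\Con_\K(\alg S)$ such that $\gamma\cap\eta=0$ and $\pr{a,a}\mathrel\gamma\pr{c,c}$ for all $a,c\in A$.
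\end{Claim}

\begin{proof}[Proof of the Claim]
Let $\alg P\leq\A^4$ consist of the tuples $\pr{a,b,c,d}$ with $\pr{a,c}\mathrel{\Delta_\zeta}\pr{b,d}$. By \eqref{E:Delta}, the rule $p(a,b,c,d)=\pr{a,b}$ defines a homomorphism $p\colon\alg P\to\alg S$. It is surjective because $\pr{a,b,a,b}\in P$ whenever $\pr{a,b}\in\zeta$. Let $\Psi$ be the kernel of the projection of $\alg P$ onto the last two coordinates. As $\Delta_\zeta\cap\eta_2=0$, an element of $P$ is determined by its coordinates $a,c,d$. This says that $\Psi\cap p^{-1}(\eta)=0$. By Proposition~\ref{P:modular}(ii), the congruence $\gamma=p_*(\Psi)$ satisfies $\gamma\cap\eta=0$. Moreover, $\pr{a,a,c,c}$ and $\pr{c,c,c,c}$ are $\Psi$-related elements of $P$, whence $\pr{a,a}\mathrel\gamma\pr{c,c}$.
\end{proof}

The congruence $\delta_0=\delta\cap\gamma$ relates $\pr{a,a}$ to $\pr{b,b}$ whenever $\pr{a,b}\in\zeta$. Hence $\delta_0\lor\eta=\omega$. By modularity, $\delta_0$ is the only $\epsilon\in\Con_\K(\alg S)$ with $\delta_0\subseteq\epsilon\subseteq\omega$ and $\epsilon\cap\eta=0$. Both $\delta$ and $\gamma\cap\omega$ have these properties, so $\delta=\gamma\cap\omega$. Since $\delta$ is meet irreducible and $\delta\neq\omega$, we obtain $\gamma=\delta\subseteq\omega$. As $\gamma$ relates any two diagonal elements, this means that $\zeta=1$.
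\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
The image of $g$ is nontrivial, so $\Ker(g)$ is meet irreducible by heredity. Write $\Ker(g)\cap\eta_2=\phi_1\times0$ and $\Ker(g)\cap\eta_1=0\times\phi_2$, and let $\B_i=\A_i/\phi_i$. Both $\B_i$ are nontrivial, because $g$ does not factor through a projection. Moreover, $\phi_1\times\phi_2\subseteq\Ker(g)$, and $\Ker(g)$ induces a meet irreducible $\theta\in\Con_\K(\B_1\times\B_2)$ with $\theta\cap\eta_1=\theta\cap\eta_2=0$. Notice that $\theta\neq0$, since $0=\eta_1\cap\eta_2$ is not meet irreducible.

By modularity, the intervals $[0,\eta_2]$ and $[\theta,\theta\lor\eta_2]$ are isomorphic. The first is isomorphic to $\Con_\K(\B_1)$ by Proposition~\ref{P:modular}(i), so $\B_1\in\K_\rfsi$. The congruence $(p_1)_*(\theta)$ is central by Proposition~\ref{P:skew}, and it is nonzero because $\theta\not\subseteq\eta_1$. By Proposition~\ref{P:center}, $\B_1$ is Abelian. By symmetry, so is $\B_2$. Thus $\ab(\A_i)\subseteq\phi_i$ for $i=1,2$, and the image of $g$ is Abelian by Proposition~\ref{P:abelian}(iii).
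\end{proof}

\section{Dominions of reflexive relations}\label{S:dominions}

In this section we prove Theorems~\ref{T:distributive}, \ref{T:modular}, and~\ref{T:variety}. Since the relative congruences of a Beth companion may differ from those of its reducts, we compute dominions in the original quasivariety first. For a map $q$ and a relation $R$, let $q[R]=\{\pr{q(c),q(d)}:\pr{c,d}\in R\}$.

\begin{Proposition}\label{P:key}
Let $\K$ be a hereditary relatively congruence modular quasivariety, let $\C\leq\A\in\K$, and let $\alg R\leq\C^2$ contain the diagonal of $C$. Let $q\colon\A\to\A/\ab(\A)$ be the canonical surjection and $\pr{a,b}\in\Cg_\K^\A(R)\cap C^2$. Then $\pr{a,b}\in\dm_\K(\alg R,\A^2)$ in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item $\pr{q(a),q(b)}\in q[R]$;
\item $\K$ satisfies condition \textup{(b)} of Theorem~\ref{T:variety}.
\end{enumerate}
\end{Proposition}

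\begin{proof}
We begin with a consequence of Proposition~\ref{P:modular}(i). For every $\Gamma\in\Con_\K(\A^2)$,
\begin{equation}\label{E:slide}
\text{if }\pr{c,c}\mathrel\Gamma\pr{c,d}\text{ for all }\pr{c,d}\in R,\text{ then }\pr{a,a}\mathrel\Gamma\pr{a,b}.
\end{equation}
Indeed, $\Gamma\cap\eta_1=0\times\phi$ for a $\K$-congruence $\phi$ that contains $R$, and hence $\pr{a,b}$.

Let $g,h\colon\A^2\to\E$ agree on $R$, where $\E\in\K_\rsi$. We must show that $g(a,b)=h(a,b)$. Suppose first that one of them factors through a projection. By symmetry we may assume that $g$ factors through $p_1$. For $\pr{c,d}\in R$ we have $h(c,c)=g(c,c)=g(c,d)=h(c,d)$. Applying \eqref{E:slide} to $\Ker(h)$, we get
\[
h(a,b)=h(a,a)=g(a,a)=g(a,b).
\]

Suppose now that neither factors through a projection. By Theorem~\ref{T:dichotomy}, both factor through $q\times q$, and $\E$ has a nontrivial Abelian subalgebra. In case (i), there is $\pr{c,d}\in R$ with $q(c)=q(a)$ and $q(d)=q(b)$, whence $g(a,b)=g(c,d)=h(c,d)=h(a,b)$.

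In case (ii), $\E$ is Abelian, as witnessed by some $\Delta$. Let $\Gamma$ be the inverse image of $\Delta$ under $\pr{g,h}\colon\A^2\to\E^2$. The set on which $g$ and $h$ agree is a block of $\Gamma$ that contains $R$. By \eqref{E:slide} we have $\pr{a,a}\mathrel\Gamma\pr{a,b}$. As $\pr{a,a}\in R$, this block contains $\pr{a,b}$.
\end{proof}

For the rest of the section, $\K$ is a hereditary relatively congruence modular quasivariety and $\M=\mathbb S(\N)$ is a Beth companion of $\K$, where $\N=\K[\LL_{\mathcal F}]$. Homomorphisms between members of $\M$ are also homomorphisms between their reducts. So for all $\alg R\leq\B\in\M$,
\begin{equation}\label{E:closed}
\dm_\K(\alg R,\B)\subseteq\dm_\M(\alg R,\B)=R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:modular}]
(i): Let $\C\leq\A\in\M$ and $\phi\in\Con_\M(\C)$. By enlarging $\A$, we may assume that $\A\in\N$. Then $\theta=\Cg_\K^\A(\phi)$ is an $\M$-congruence by Proposition~\ref{P:pp}, and it suffices to prove that $\theta\res_C\subseteq\phi$. We work with the reducts, writing $\psi=\ab(\A)$ and computing joins in $\Con_\K(\C)$, which contains $\phi$.

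The algebra $\C/\psi\res_C$ embeds into the Abelian algebra $\A/\psi$. By Proposition~\ref{P:abelian}(ii), there is $\theta'\in\Con_\K(\A)$ with $\theta'\res_C=\phi\lor\psi\res_C$. As $\theta\subseteq\theta'$, modularity gives
\[
\theta\res_C=\theta\res_C\cap(\phi\lor\psi\res_C)=\phi\lor(\theta\cap\psi)\res_C.
\]
Let $\pr{a,b}\in(\theta\cap\psi)\res_C$. Then $\pr{q(a),q(b)}=\pr{q(a),q(a)}\in q[\phi]$. Since $\phi$ is a subuniverse of $\C^2$ in the language of $\M$, Proposition~\ref{P:key}(i) and \eqref{E:closed} yield $\pr{a,b}\in\phi$. Hence $\theta\res_C=\phi$.

(ii): Let $\D\in\M_\rfsi$ and $\D\leq\A\in\N$. By Zorn's Lemma, there is a maximal $\rho\in\Con_\M(\A)$ with $\rho\res_D=0$. Since $\D\in\M_\rfsi$, the congruence $\rho$ is meet irreducible in $\Con_\M(\A)=\Con_\K(\A)$. So the reduct of $\A/\rho$ belongs to $\K_\rfsi$. Every nontrivial $\C\leq\D$ embeds into $\A/\rho$, and hence has its reduct in $\K_\rfsi$. As $\Con_\M(\C)\subseteq\Con_\K(\C)$, we conclude that $\C\in\M_\rfsi$. Thus, $\M$ is hereditary.

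For modularity, we prove a little more.

\begin{Claim}\label{Cl:transfer}
Let $\C\in\M$ and $\alpha,\beta,\gamma\in\Con_\M(\C)$. If $\alpha\subseteq\gamma$, or if $\K$ is relatively congruence distributive, then in $\Con_\M(\C)$ we have
\[
\gamma\cap(\alpha\lor\beta)\subseteq\alpha\lor(\beta\cap\gamma).
\]
\end{Claim}

\begin{proof}[Proof of the Claim]
Take $\C\leq\A\in\N$, and let $\bar\alpha,\bar\beta,\bar\gamma$ be the $\M$-congruences of $\A$ generated by $\alpha,\beta,\gamma$. Put $\delta=\bar\beta\cap\bar\gamma$. As $\Con_\M(\A)=\Con_\K(\A)$, either assumption implies $\bar\gamma\cap(\bar\alpha\lor\bar\beta)\subseteq\bar\alpha\lor\delta$. By (i) we have $\delta\res_C=\beta\cap\gamma$. Applying (i) to the embedding of $\C/(\beta\cap\gamma)$ into $\A/\delta$, we find $\epsilon\in\Con_\M(\A)$ with $\delta\subseteq\epsilon$ and $\epsilon\res_C=\alpha\lor(\beta\cap\gamma)$. Then $\bar\alpha\lor\delta\subseteq\epsilon$, whence
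\[
\gamma\cap(\alpha\lor\beta)\subseteq\big(\bar\gamma\cap(\bar\alpha\lor\bar\beta)\big)\res_C\subseteq\epsilon\res_C=\alpha\lor(\beta\cap\gamma).\qedhere
\]
\end{proof}

The case $\alpha\subseteq\gamma$ of the claim is the modular law.

(iii): By (ii), the results of the previous sections and Proposition~\ref{P:key} apply to $\M$ itself. Let $\A$ be the free algebra of $\M$ on $x,y$, and let $\alg R\leq\A^2$ be generated by $\pr{x,x}$, $\pr{x,y}$, and $\pr{y,y}$. Then $R$ is reflexive and $\pr{y,x}\in\Cg_\M^\A(R)$. Let $q\colon\A\to\A/\ab(\A)$ be the canonical surjection, where $\ab$ is now taken relative to $\M$. By Theorem~\ref{T:abelianMaltsev}, the algebra $\A/\ab(\A)$ has a Maltsev term. So $q[R]$ is symmetric and contains $\pr{q(y),q(x)}$. By Proposition~\ref{P:key}(i), we get $\pr{y,x}\in\dm_\M(\alg R,\A^2)=R$. Hence there is a term $m$ with
\[
m(\pr{x,x},\pr{x,y},\pr{y,y})=\pr{y,x}
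\]
in $\A^2$. This is a Maltsev term for $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:variety}]
Assume (a) or (b). Let $R$ be an arbitrary congruence of some $\C\in\M$, and take $\C\leq\A\in\N$. Then $\theta=\Cg_\K^\A(R)$ is an $\M$-congruence. We will show that $\theta\res_C=R$. This gives $R\in\Con_\M(\C)$ and proves that $\M$ is a variety.

Under (b), the equality is immediate from Proposition~\ref{P:key}(ii) and \eqref{E:closed}. Assume (a), and let $q\colon\A\to\A/\ab(\A)$ be the canonical surjection, with $\ab$ taken relative to $\K$. As $\A\in\N$, this is a homomorphism between members of $\M$. So $q[R]$ is a reflexive subuniverse of $q[\C]^2$ in the language of $\M$, and hence a congruence of $q[\C]$ by Theorem~\ref{T:modular}(iii). The reduct of $q[\C]$ is an Abelian member of $\K$, so $q[R]$ is a $\K$-congruence by (a). By Proposition~\ref{P:abelian}(ii), it is the restriction of some $\theta'\in\Con_\K(q[\A])$. Then $\theta\subseteq q^{-1}(\theta')$. Therefore, every $\pr{a,b}\in\theta\res_C$ satisfies $\pr{q(a),q(b)}\in q[R]$, and belongs to $R$ by Proposition~\ref{P:key}(i) and \eqref{E:closed}.

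It remains to prove the equivalence. One direction is trivial. For the other, suppose that $\M$ contains the homomorphic images of its Abelian members. By Theorem~\ref{T:modular}(ii), $\M$ is hereditary and relatively congruence modular. It is a Beth companion of itself and satisfies (a), so it is a variety by what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:distributive}]
By Proposition~\ref{P:abelian}(iv), condition (a) holds. So Theorems~\ref{T:modular} and~\ref{T:variety} show that $\M$ is a hereditary congruence permutable variety with the congruence extension property. The inequality of Claim~\ref{Cl:transfer} now holds for all $\alpha,\beta,\gamma$. Applying it twice, we obtain
\[
\gamma\cap(\alpha\lor\beta)\subseteq\gamma\cap((\beta\cap\gamma)\lor\alpha)\subseteq(\beta\cap\gamma)\lor(\alpha\cap\gamma).
\]
Hence $\M$ is congruence distributive.
\end{proof}

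\section{Limits of the structure theory}\label{S:counter}

We conclude with three examples. The first shows that Theorem~\ref{T:distributive} covers companions to which \cite[Thm.~12.7]{CKM} does not apply.

\begin{Theorem}\label{T:notCP}
There is a finitely generated hereditary arithmetical variety with a Beth companion that is not congruence preserving.
\end{Theorem}

The second rules out the verbatim extension of Theorem~\ref{T:distributive} to the modular case.

\begin{Theorem}\label{T:notvariety}
There is a six-element algebra $\E$ such that $\mathbb Q(\E)$ is hereditary, is relatively congruence modular, and has the strong epimorphism surjectivity property, but is not a variety.
\end{Theorem}

The third concerns the hypotheses of Theorem~\ref{T:modular}. Heredity cannot be omitted, since the variety of lattices is its own Beth companion and has neither a Maltsev term nor the congruence extension property (see \cite[Rem.~12.4]{CKM}). The same is true of modularity.

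\begin{Theorem}\label{T:notmodular}
There is a four-element algebra $\alg U$ such that $\mathbb Q(\alg U)$ is hereditary and has the strong epimorphism surjectivity property, but has neither a Maltsev term nor the relative congruence extension property.
\end{Theorem}

We will use the fact that for a finite algebra $\A$ one has $\mathbb Q(\A)=\mathbb{ISP}(\A)$ and $\mathbb Q(\A)_\rfsi\subseteq\mathbb{IS}(\A)$ (see \cite[Thm.~2.13, Prop.~2.14]{CKM}). In particular, the relative congruences of a member of $\mathbb Q(\A)$ are the intersections of kernels of homomorphisms into $\A$.

\begin{proof}[Proof of Theorem~\ref{T:notCP}]
Consider the five-element Heyting algebra with $0<a,b<e<1$, where $a$ and $b$ are incomparable. Let $t$ be the ternary discriminator on it: $t(x,y,z)=z$ if $x=y$, and $t(x,y,z)=x$ otherwise. Let $\B$ be the expansion of this Heyting algebra by the operation
\[
s(w,x,y,z)=\begin{cases}t(x,y,z)&\text{if }w\in\{a,b\};\\0&\text{otherwise.}\end{cases}
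\]
Then $\B$ is simple, because $t$ is a polynomial of $\B$. Its proper subalgebras have universes $\{0,1\}$ and $C=\{0,e,1\}$. On both of them $s$ is constant, so $\C$ has exactly one congruence other than $0$ and $1$, and the corresponding quotient is the two-element subalgebra.

The variety $\K=\mathbb V(\B)$ is arithmetical, since its members have Heyting reducts. By J\'onsson's Theorem \cite[Thm.~2.12]{CKM}, its finitely subdirectly irreducible members are, up to isomorphism, the three subalgebras of $\B$. Hence $\K$ is hereditary and $\K=\mathbb Q(\B)$.

In $\B$, the pp formulas
\begin{align*}
&\exists w\,\big(s(w,1,1,1)\approx1\text{ and }s(w,x,y,z)\approx u\big),\\
&\exists w\,\big(s(w,1,1,1)\approx1\text{ and }w\lor\lnot w\approx u\big)
\end{align*}
define $t$ and the constant unary operation with value $e$. Let $\B^+$ be the expansion of $\B$ by these two total operations. By \cite[Cor.~3.11, Prop.~8.11(ii), Thm.~10.5]{CKM}, the class $\M=\mathbb Q(\B^+)$ is a pp expansion of $\K$. The only subalgebras of $\B^+$ are $\B^+$ and the expansion $\C^+$ of $\C$, and both are simple. As $\C$ is not simple, $\M$ is not congruence preserving.

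It remains to verify the strong epimorphism surjectivity property. Since $\M$ has a majority term, by \cite[Thm.~7.3, Cor.~4.6]{CKM} it suffices to show that $\dm_\M(\D,(\B^+)^2)=D$ for each $\D\leq(\B^+)^2$. As $t$ is a Maltsev term and the subalgebras of $\B^+$ are simple, $\D$ is either a product of two of them or the graph of an isomorphism between two of them (see \cite{Fleischer}). These isomorphisms are the identity maps and the automorphism $\sigma$ of $\B^+$ that exchanges $a$ and $b$. Moreover, $C$ is the set of fixed points of $\sigma$. In each case, therefore, $D$ is an intersection of equalizers of pairs of maps among $p_1,p_2,\sigma\circ p_1,\sigma\circ p_2$.
\end{proof}

For the second example, we glue two copies of an Abelian algebra along a subalgebra. Let $\mathbb F_2$ be the two-element field, and put
\[
V=\mathbb F_2^2,\qquad V_0=\{0\}\times\mathbb F_2,\qquad E=\{\pr{u,v,w}\in\mathbb F_2^3:u=1\text{ or }w=0\}.
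\]
Define $\pi\colon E\to V$ and $\iota_1,\iota_2\colon V\to E$ by
\[
\pi(u,v,w)=\pr{u,v},\qquad\iota_1(u,v)=\pr{u,v,0},\qquad\iota_2(u,v)=\pr{u,v,u},
\]
and let $G_k=\iota_k[V]$. Notice that $\iota_1(y)=\iota_2(y)$ exactly when $y\in V_0$, and that $G_1\cap G_2=\pi^{-1}[V_0]$. The basic operations of $\E$ are all the maps $f\colon E^m\to E$ with $m\geq1$ that preserve $G_1$ and $G_2$ and satisfy
\[
\pi(f(x_1,\dots,x_m))=\ell(\pi(x_1),\dots,\pi(x_m))
\]
for some linear map $\ell\colon V^m\to V$. (The language is thus countably infinite.) For $\lambda\in\mathbb F_2^n$ and $k\in\{1,2\}$, let
\[
h_{\lambda,k}(x_1,\dots,x_n)=\iota_k\Big(\sum_{i=1}^n\lambda_i\pi(x_i)\Big).
\]
This is a homomorphism $\E^n\to\E$, because each $\ell$ is linear, each $f$ preserves $G_k$, and $\pi$ is injective on $G_k$. We call the maps $h_{\lambda,k}$ and the projections $p_i$ the \emph{basic maps} on $\E^n$.

\begin{Proposition}\label{P:E}
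The following hold for every $\D\leq\E^n$:
\begin{enumerate}[\normalfont(i)]
\item for each $x\in E^n-D$ there are two basic maps that agree on $D$ but not at $x$;
\item every homomorphism $h\colon\D\to\E$ is the restriction of a basic map.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Suppose that any two basic maps that agree on $D$ agree at $x$. Let $D=\{d^1,\dots,d^m\}$ and $c_i=\pr{d^1_i,\dots,d^m_i}\in E^m$, and apply $\pi$ to tuples componentwise. We will find an operation $f$ of $\E$ with $f(c_i)=x_i$ for all $i$. This gives $x=f(d^1,\dots,d^m)\in D$.

If $\sum\lambda_i\pi(c_i)=0$, then $h_{\lambda,1}$ and $h_{0,1}$ agree on $D$, whence $\sum\lambda_i\pi(x_i)=0$. So $\pi(c_i)\mapsto\pi(x_i)$ defines a linear map $\ell_0$ on the span $T$ of the $\pi(c_i)$. If $\sum\lambda_i\pi(c_i)\in V_0^m$, then $h_{\lambda,1}$ and $h_{\lambda,2}$ agree on $D$, whence $\sum\lambda_i\pi(x_i)\in V_0$. So $\ell_0[T\cap V_0^m]\subseteq V_0$. Extend $\ell_0$ to $T+V_0^m$ by sending a complement of $T\cap V_0^m$ in $V_0^m$ to zero, and then extend it to a linear map $\ell\colon V^m\to V$. Then $\ell[V_0^m]\subseteq V_0$. Define
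\[
f(c)=\begin{cases}
x_i&\text{if }c=c_i;\\
\iota_2(\ell(\pi(c)))&\text{if }c\in G_2^m-\{c_1,\dots,c_n\};\\
\iota_1(\ell(\pi(c)))&\text{otherwise.}
\end{cases}
\]
This is well defined: if $c_i=c_j$, then $p_i$ and $p_j$ agree on $D$, so $x_i=x_j$. Clearly, $\pi\circ f=\ell\circ\pi$. If $c_i\in G_k^m$, then $p_i$ and the basic map $\iota_k\circ\pi\circ p_i$ agree on $D$, so $x_i\in G_k$. For the remaining tuples $c\in G_k^m$ we have $f(c)\in G_k$ by definition, using $\ell[V_0^m]\subseteq V_0$ when $c\in(G_1\cap G_2)^m$. Thus, $f$ is an operation of $\E$.

(ii): We apply (i) to the graph $\alg H\leq\E^{n+1}$ of $h$. Let $o=\pr{0,0,0}$ and $z=\pr{0,1,0}$. The constant map with value $o$ is an operation of $\E$, so $\pr{o,\dots,o,o}\in H$ and $\pr{o,\dots,o,z}\notin H$. Take two basic maps that agree on $H$ but not at the latter tuple. Their composites with $\pi$ are linear combinations of the maps $\pi\circ p_i$, and the coefficients of $\pi\circ p_{n+1}$ in them differ. Adding the two, we find $\lambda\in\mathbb F_2^n$ such that $\pi\circ h=\sum\lambda_i\,\pi\circ p_i$ on $D$. If $h[D]\subseteq G_k$ for some $k$, it follows that $h$ is the restriction of $h_{\lambda,k}$.

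Suppose that $h[D]$ is contained in neither $G_1$ nor $G_2$. Choose $d\in D$ with $h(d)=\pr{1,v,1}$ for some $v$, and let $x=\pr{d,\pr{1,v,0}}\notin H$. Take two basic maps that agree on $H$ but not at $x$. One of them is $p_{n+1}$, since no other basic map distinguishes $x$ from $\pr{d,h(d)}$. The other does not map $H$ into $G_1$ or into $G_2$, so it is $p_i$ for some $i\leq n$. Hence $h$ is the restriction of $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:notvariety}]
Let $\K=\mathbb Q(\E)$. Its finitely generated members embed into finite powers of $\E$, so Proposition~\ref{P:E}(i) yields the strong epimorphism surjectivity property.

By Proposition~\ref{P:E}(ii) with $n=1$, the $\K$-congruences of a subalgebra of $\E$ are the restrictions of $0\subseteq\Ker(\pi)\subseteq1$. As they form a chain, $\K$ is hereditary. On the other hand, every operation of $\E$ preserves $G_1\cap G_2$, so the associated linear map sends $V_0^m$ into $V_0$. Hence equality of first coordinates is a congruence of $\E$. It has two blocks, so it is not a $\K$-congruence, and $\K$ is not a variety.

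To prove modularity, consider first a finite $\D\in\K$. Let $X$ be the set of homomorphisms $\D\to\E$ whose image is contained in neither $G_1$ nor $G_2$. Let $W$ be the set of all maps $\pi\circ h$, where $h\colon\D\to\E$ is a homomorphism. Using the maps $h_{\lambda,1}$, we see that $W$ is a vector space under pointwise addition, and that for $w\in W$ the map $\iota_1\circ w$ is a homomorphism with kernel $\Ker(w)$. For $\theta\in\Con_\K(\D)$, put
\[
X_\theta=\{h\in X:\theta\subseteq\Ker(h)\}\quad\text{and}\quad W_\theta=\{w\in W:\theta\subseteq\Ker(w)\}.
\]
A homomorphism $h\colon\D\to\E$ outside $X$ has the same kernel as $\pi\circ h$. So the pair $\pr{X_\theta,W_\theta}$ determines $\theta$. Clearly, $X_{\theta\lor\phi}=X_\theta\cap X_\phi$ and $W_{\theta\lor\phi}=W_\theta\cap W_\phi$. We claim that also
\[
X_{\theta\cap\phi}=X_\theta\cup X_\phi\quad\text{and}\quad W_{\theta\cap\phi}=W_\theta+W_\phi.
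\]
Only the inclusions from left to right need proof. Let $g_1,\dots,g_n$ list the homomorphisms $\D\to\E$ whose kernel contains $\theta$ or $\phi$. Then $g=\pr{g_1,\dots,g_n}\colon\D\to\E^n$ has kernel $\theta\cap\phi$. By Proposition~\ref{P:E}(ii), each $h\colon\D\to\E$ whose kernel contains $\theta\cap\phi$ is the composite of $g$ with a basic map. Hence $\pi\circ h$ is a linear combination of the maps $\pi\circ g_i$, and if $h\in X$, then $h$ is one of the $g_i$. This proves the claim. Consequently, the dual of $\Con_\K(\D)$ embeds into the product of the powerset lattice of $X$ and the subspace lattice of $W$, which is modular.

Lastly, let $\A\in\K$ be arbitrary and $\alpha,\beta,\gamma\in\Con_\K(\A)$ with $\alpha\subseteq\gamma$. The join $\alpha\lor\beta$ is the directed union of the joins $\alpha\res_D\lor\beta\res_D$, where $\D$ ranges over the finite subalgebras of $\A$. Indeed, this union is a $\K$-congruence, because $\K$ is locally finite and axiomatized by quasiequations. So each pair in $\gamma\cap(\alpha\lor\beta)$ lies, for some finite $\D$, in
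\[
\gamma\res_D\cap(\alpha\res_D\lor\beta\res_D)=\alpha\res_D\lor(\beta\cap\gamma)\res_D\subseteq\alpha\lor(\beta\cap\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:notmodular}]
Let $\alg U=\pr{\{0,1,a,a'\};s,t}$, where the unary operations $s$ and $t$ fix $0$ and $1$ and satisfy $s(a)=s(a')=0$ and $t(a)=t(a')=1$. One may picture $a$ and $a'$ as parallel edges from $0$ to $1$. The quasivariety $\K=\mathbb Q(\alg U)$ is nontrivial and has only unary operations, so it has no Maltsev term.

Every nontrivial $\D\leq\alg U$ contains $0$ and $1$. A homomorphism $\D\to\alg U$ that identifies $0$ and $1$ is constant, and one that does not can identify only $a$ and $a'$. So $\Con_\K(\D)$ is a chain, and $\K$ is hereditary.

To prove the strong epimorphism surjectivity property, let $\D\leq\A\leq\alg U^I$ and $z\in A-D$. Order $Y=A\cap\{0,1\}^I$ componentwise. For $x\in A$ we have $s(x),t(x)\in Y$ and $s(x)\leq t(x)$, with equality exactly when $x\in Y$. Each upset $P$ of $Y$ determines a homomorphism $h_P\colon\A\to\alg U$ by the rule
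\[
h_P(x)=\begin{cases}1&\text{if }s(x)\in P;\\0&\text{if }t(x)\notin P;\\a&\text{otherwise.}\end{cases}
\]
If $z\in Y$, let $P={\uparrow}z$ and $P'=P-\{z\}$. Then $h_P$ and $h_{P'}$ differ at $z$, and they agree on $D$ because $s(x),t(x)\neq z$ for $x\in D$. If $z\notin Y$, let $P={\uparrow}t(z)$. Then $h_P(z)=a$, and changing this single value to $a'$ produces another homomorphism. In both cases, $z\notin\dm_\K(\D,\A)$.

Finally, let $\C\leq\alg U^2$ have universe $\{\pr{0,0},\pr{0,1},\pr{1,1}\}$. The equivalence relation that identifies only $\pr{0,0}$ and $\pr{1,1}$ is a $\K$-congruence of $\C$, since its quotient is isomorphic to the subalgebra $\{0,1\}$ of $\alg U$. However, by considering $\pr{0,a}$ and $\pr{a,1}$ we see that every homomorphism $h\colon\alg U^2\to\alg U$ satisfies $h(0,0)\leq h(0,1)\leq h(1,1)$. So every $\K$-congruence of $\alg U^2$ that identifies $\pr{0,0}$ and $\pr{1,1}$ collapses all of $C$. Thus, $\K$ lacks the relative congruence extension property.
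\end{proof}

\end{document}
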